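# The Dirac series of complex $E_7$ without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Wong classified the Dirac series of complex $E_7$ by a computer search. We give a closed-form parametrization and a proof by hand. One Casimir identity both excludes the unwanted parameters and proves unitarity in the hardest case. Their 66 scattered representations are indexed by the $2^6$ sets of edges of the Dynkin diagram, together with two exceptions.

## 1. Statement

Let $G$ be the simply connected complex group of type $E_7$, with maximal compact subgroup $K$, root system $\Delta$, Weyl group $W$, and root and weight lattices $Q\subset P$. Roots have squared length 2. The Dynkin diagram is the path $1,3,4,5,6,7$, with node 2 joined to node 4. Write $\{\xi\}$ for the dominant conjugate of $\xi$, and $V_\xi$ for the irreducible holomorphic representation with extremal weight $\xi$. For dominant $\xi$ put $C(\xi)=(\xi,\xi+2\rho)$.

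The *Dirac series* consists of the irreducible unitary modules with nonzero Dirac cohomology. A $K$-type $\sigma$ of a module is *spin-lowest* if it minimizes $|\{\sigma-\rho\}+\rho|$. It is *u-small* if it lies in the convex hull of $W\cdot2\rho$.

Each member of the Dirac series has the form $J(\lambda,-s\lambda)$, with $s\in W$ and $\Lambda=2\lambda$ regular dominant integral (§2). Call $(\Lambda,\alpha_i)$ the *label* of node $i$, and put $I(s)=\{i:s\varpi_i=\varpi_i\}$. The member is *scattered* if $I(s)=\emptyset$. A *string* is a family with $I(s)\neq\emptyset$ in which $s$ and the labels outside $I(s)$ are fixed, while the labels in $I(s)$ run over all positive integers.

**Theorem A** (Dong–Wong [DW]). *The Dirac series of $G$ consists of 66 scattered representations, whose spin-lowest $K$-types are u-small, and 578 strings. Every member has a unique spin-lowest $K$-type, and it occurs with multiplicity one.*

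We prove this in an explicit form. Identify the edge $ij$ of the diagram with the root $\alpha_i+\alpha_j$. The set $R(\Lambda)=\{\alpha\in\Delta:(\Lambda,\alpha)=2\}$ consists of the simple roots labelled 2 and the edges with both ends labelled 1. Put
$$\beta=\alpha_2+\alpha_3+\alpha_4+\alpha_5 .$$
For $\Lambda$ regular dominant integral, call $(\Lambda,S)$ *admissible* in the following two cases.

- **Ordinary:** $S$ is any subset of $R(\Lambda)$.
- **Exceptional:** there is a connected set of nodes $\Gamma\supset\{2,3,4,5\}$, all labelled 1, and $S$ consists of $\beta$, all edges of $\Gamma$, and optionally $\alpha_7$ if node 7 is labelled 2.

In both cases $S$ is a simple system of a root subsystem $\Delta_S$. Let $w_S$ be the longest element of its Weyl group $W_S$.

**Theorem B.** *The map $(\Lambda,S)\mapsto J(\Lambda/2,-w_S\Lambda/2)$ is a bijection from admissible pairs to the Dirac series. Each of these modules has a unique spin-lowest $K$-type. It has multiplicity one and lies in $\rho+W(\Lambda-\rho)$.*

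Theorem A follows by a short count (§7).

**Previous proofs.** The proof in [DW] sieves the parameters attached to 8479 involutions, tests unitarity and $K$-types with `atlas`, and uses the classification for every proper Levi subgroup. Barbasch and Wong [BW] later treated $E_8$ by a method that also applies to $E_7$. It combines bottom layer $K$-types, the classification for classical groups [BDW], and intertwining operator calculations in Mathematica. The unitarity of unipotent representations is now also known through mixed Hodge modules [DM1]. I know of no earlier computer-free proof of Theorem A.

**What is new.** The parametrization and the proof are new, to my knowledge. The proof uses no machine calculation, no classification for smaller groups, and no theorem on unipotent representations. We do not retabulate the coordinates of the spin-lowest $K$-types or the string limits that accompany the list in [DW].

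**Borrowed ideas.** The bottom layer strategy follows [B, BDW, BW]. Lemma 1 is in the spirit of Parthasarathy's inequality, and tensoring with a finite-dimensional module also detects non-unitarity in [DM2]. The hypothesis of Lemma 3 is Vogan's weak unipotence [V], which is linked to unitarity by other means in [DM1]. The restriction of $V_\rho$ in §6, and the $E_7$ complementary series in §5.1, appear in [BP]. The multiplicity-freeness reproved in §5.2 is known from [M].

## 2. Standard facts

We use the following for $G$, its Levi subgroups, and their simple factors.

**(F1) Classification** [Z]. For $a-b\in P$, let $X(a,b)$ be the principal series with Zhelobenko parameter $(a,b)$. A $K$-type $V$ occurs in it with multiplicity $\dim V[a-b]$. Let $J(a,b)$ be the subquotient containing $V_{a-b}$. These are all the irreducible modules, with $(a,b)$ unique up to simultaneous $W$-conjugacy. For real $a,b$, the module is Hermitian exactly when some $w\in W$ fixes $a-b$ and negates $a+b$. We normalize its form to be positive on $V_{a-b}$.

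For real regular $\lambda$, let $\Delta_\lambda$ be the set of integral roots. Let $\Pi_\lambda$ be its simple system on which $\lambda$ is positive. Its Weyl group is $W_\lambda=\{w:w\lambda-\lambda\in Q\}$. Call $\gamma\in P$ a *permitted shift* if $\lambda-\gamma$ is positive on $\Pi_\lambda$. A weight $\gamma$ of a minuscule representation is permitted as soon as $\lambda-\gamma$ is regular.

**(F2) Translation** [BG, J]. In the Grothendieck group, $X(a,b)\otimes V=\sum_\delta X(a+\delta,b)$, summed over the weights of the holomorphic module $V$. If $\gamma$ is permitted, then $J(\lambda-\gamma,b)$ is a direct summand of $J(\lambda,b)\otimes V_\gamma^*$.

**(F3) Weyl-type character formula** [BG, J]. For $S\subset\Pi_\lambda$,
$$J(\lambda,-w_S\lambda)=\sum_{w\in W_S}\det(ww_S)\,X(\lambda,-w\lambda).$$
Let $\mathfrak h_S$ be the reductive subalgebra of full rank with roots $\Delta_S$. Let $F$ be its irreducible module of highest weight $\lambda-\rho_S$. The Brauer–Klimyk formula turns (F3) into
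$$\dim\operatorname{Hom}_K(V,J(\lambda,-w_S\lambda))=\dim\operatorname{Hom}_{\mathfrak h_S}(V,F\otimes F).\tag{1}$$
Comparing characters also shows that $J(\lambda,-w_S\lambda)$ is induced from $J_N(\lambda,-w_S\lambda)$, for any Levi subgroup $N$ whose roots include $S$.

**(F4) Bottom layer** [SV; B, §2.7]. Let $J(a,b)$ be Hermitian, with $a,b$ real and $a-b$ dominant. Let $N$ be a standard Levi subgroup containing the centralizer of $a-b$. A $(K\cap N)$-type of $J_N(a,b)$ with $G$-dominant highest weight has the same multiplicity and signature as the corresponding $K$-type of $J(a,b)$.

**(F5) Dirac cohomology** [HP; BP, §2]. A member of the Dirac series has the form $\pi=J(\lambda,-s\lambda)$, with $\Lambda=2\lambda$ regular dominant integral. Put $\tau=\Lambda-\rho$. For any unitary $\pi$ of this form, every constituent $V_\xi$ of $\pi\otimes V_\rho$, with $\xi$ dominant, satisfies $|\xi+\rho|\ge|\Lambda|$, with equality only for $\xi=\tau$. The Dirac cohomology is nonzero exactly when
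$$m(\pi)=[\pi\otimes V_\rho:V_\tau]>0 .$$
By [PRV], the unique constituent of $V_\sigma\otimes V_\rho$ minimizing $|\xi+\rho|$ is $V_{\sigma-\rho}$, and it occurs once. So if $m(\pi)>0$, the spin-lowest $K$-types are those with $\{\sigma-\rho\}=\tau$, and their multiplicities sum to $m(\pi)$.

Some standard facts on degenerate principal series are stated in §5.1, where they are used. We also record two observations on admissible pairs.

First, $S\subset\Pi_\lambda$. Indeed, $\lambda$ takes the value 1 on $R(\Lambda)$. In the exceptional case $(\lambda,\beta)=2$, and $\beta$ is not a sum of two members of $R(\Lambda)$. So $w_S$ determines $S$, and the map in Theorem B is injective.

Second,
$$S\subset R(\Lambda)\quad\Longrightarrow\quad\Delta\cap\mathbb RS=\Delta_S.\tag{2}$$
The edges in $S$ form a forest on the seven nodes. Together with one simple root from each component, they form a basis of $Q$ containing $S$. So a root in $\mathbb RS$ lies in $\mathbb ZS$. It is therefore integral, and lies in $\Delta_S$.

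## 3. A Casimir identity

In this section the group is semisimple, $\pi=J(\lambda,-s\lambda)$ is Hermitian, and $\mu=\lambda+s\lambda$. Write $\pi(\sigma)$ for the $\sigma$-isotypic subspace.

Let $X_a$ be an orthonormal basis of $i\operatorname{Lie}K$. Let $X_a^L,X_a^R$ be its copies in the two factors of the complexified Lie algebra. The operators $K_a=X_a^L+X_a^R$ give the action of $K$ and are self-adjoint on $\pi$. The operators $Z_a=X_a^L-X_a^R$ are skew-adjoint. The Casimir operators $\Omega^L$ and $\Omega^R$ both act by $|\lambda|^2-|\rho|^2$. Hence
$$-\sum_aZ_a^2=C(\sigma)+4|\rho|^2-4|\lambda|^2\quad\text{on }\pi(\sigma).\tag{3}$$

Fix dominant weights $\eta,\gamma$. Give $\pi\otimes V_\gamma^*$ the product of the form on $\pi$ and a $K$-invariant inner product. Its $\eta$-isotypic subspace $E$ is finite-dimensional. It is the orthogonal sum of the spaces $E_\sigma=E\cap(\pi(\sigma)\otimes V_\gamma^*)$, where $\sigma$ runs over the highest weights in $V_\eta\otimes V_\gamma$. On $E$ put
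$$B=\Omega^L-|\lambda|^2+|\rho|^2+(\eta,\gamma).$$
Its eigenvalues have the form $|\lambda'|^2-|\lambda|^2+(\eta,\gamma)$, where $\lambda'$ is a left infinitesimal character occurring in $\pi\otimes V_\gamma^*$.

**Lemma 1.** *For $x=\sum x_\sigma\in E$,*
$$\operatorname{Re}\langle Bx,x\rangle=\tfrac12\sum_\sigma\bigl(C(\eta+\gamma)-C(\sigma)\bigr)\langle x_\sigma,x_\sigma\rangle .$$
*Every coefficient is positive, except that for $\sigma=\eta+\gamma$.*

*Proof.* Since $2X_a^L=K_a+Z_a$,
$$B=C(\gamma)+(\eta,\gamma)+\sum K_a\otimes X_a+\sum Z_a\otimes X_a .$$
The last sum is skew-adjoint. The first acts on $E_\sigma$ by $\frac12(C(\eta)-C(\sigma)-C(\gamma))$. Finally, $C(\eta+\gamma)=C(\eta)+C(\gamma)+2(\eta,\gamma)$, and $C$ is strictly increasing in the dominance order. ∎

**Lemma 2 (necessary condition).** *Let $\gamma$ be a permitted shift. Suppose the form on $\pi$ is positive on all $K$-types occurring in $V_{\mu-\gamma}\otimes V_\gamma$. Then*
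$$|\lambda|^2-|\lambda-\gamma|^2\le(\{\mu-\gamma\},\{\gamma\}).$$
*The inequality is strict if $\mu=0$ and $\gamma\ne0$.*

*Proof.* By (F2), $\pi'=J(\lambda-\gamma,-s\lambda)$ embeds in $\pi\otimes V_\gamma^*$. Apply Lemma 1 to the pair $\{\mu-\gamma\},\{\gamma\}$, with $x$ in the lowest $K$-type of $\pi'$. The eigenvalue of $B$ on $x$ is then nonnegative, which is the inequality.

Let $\mu=0$. The adjoint map $\pi'\otimes V_\gamma\to\pi$ is surjective, so it is surjective on $K$-invariants. These invariants come from the lowest $K$-type $V_\gamma^*$ of $\pi'$. Hence $x_0\neq0$, and the eigenvalue is positive. ∎

**Lemma 3 (sufficient condition).** *Let the group be simple, and let $\pi$ be multiplicity-free under $K$. Suppose that $|\lambda'|\ge|\lambda|$ for every left infinitesimal character $\lambda'$ in every $\pi\otimes V_\gamma^*$. If the form is positive on the $K$-types of $\pi$ with fundamental highest weight, then $\pi$ is unitary.*

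*Proof.* We show by induction on $C(\sigma)$ that the form is positive on $\pi(\sigma)$. The trivial $K$-type, if present, is the lowest one. So we may assume $\sigma=\eta+\gamma$ with $\eta,\gamma$ dominant and nonzero.

Then $(\eta,\gamma)>0$, so all eigenvalues of $B$ are positive. By induction and Lemma 1, $\operatorname{Re}\langle Bx,x\rangle\ge0$ on $E$. Therefore $\langle e^{-uB}x,e^{-uB}x\rangle$ is nonincreasing in $u$ and tends to $0$ as $u\to\infty$. (This is Lyapunov's argument.) Thus $\langle x,x\rangle\ge0$ on $E$, and in particular on $E_\sigma\ne0$. The form on $\pi(\sigma)$ is definite, so it is positive. ∎

## 4. Every member of the Dirac series is on the list

Let $\pi=J(\lambda,-s\lambda)$ be in the Dirac series. Put $\mu=\lambda+s\lambda$ and $\nu=\lambda-s\lambda$, so that $\Lambda=\mu+\nu$.

The element $w$ in (F1) satisfies $w\lambda=s\lambda$, so it equals $s$. Thus $s\mu=\mu$ and $s\nu=-\nu$. Comparing central characters in $V_\tau\subset\pi\otimes V_\rho$ gives $\nu\in Q$, so $s\in W_\lambda$.

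Conjugate the parameter so that $\mu=\sum k_i\varpi_i$ is dominant; $\lambda$ need no longer be. Let $L$ be the standard Levi subgroup with nodes $\{i:k_i=0\}$, and put $\Phi=\Delta_\lambda\cap\Delta_L$. Since $s$ fixes $\mu$, it lies in $W(\Phi)$. Hence $\nu\in\mathbb Z\Phi$. Moreover:

> $(*)$ If $N\supset L$ is a Levi subgroup with $|(\mu,\alpha)|\le1$ on its roots, then $s$ is the longest element of $W(\Delta_\lambda\cap\Delta_N)$.

Indeed, for $\alpha\in\Delta_\lambda\cap\Delta_N$ with $(\lambda,\alpha)>0$, the nonzero integer $(s\lambda,\alpha)=(\mu,\alpha)-(\lambda,\alpha)$ is negative.

For a simple factor $L_i$ of $L$, the part $\Phi_i$ of $\Phi$ is the root system of the fixed algebra of an inner automorphism of order at most 2. So either $\Phi_i$ is a Levi subsystem, or it is one of
$$D_aD_b\subset D_{a+b}\ (a,b\ge2),\qquad A_1A_5\subset E_6,\qquad A_1D_6\subset E_7,\qquad A_7\subset E_7 .$$

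### Step 1. Factors where $\Phi_i$ is a Levi subsystem

We show that the simple roots of $\Phi_i$ lie in $R(\Lambda)$.

Let $H\subset L_i$ be the corresponding Levi subgroup. The projection $\lambda_i=\nu_i/2$ of $\lambda$ to $L_i$ lies in the span of $\Phi_i$. By (F3), the spherical module $J_{L_i}(\lambda_i,\lambda_i)$ is induced from the Hermitian module $J_H(\lambda_i,\lambda_i)$.

Suppose $\lambda_i\ne\rho(\Phi_i)$. Then $|\lambda_i|>|\rho(\Phi_i)|$, so (3) for the derived group of $H$ gives $\sum\langle Z_av,Z_av\rangle<0$ for the spherical vector $v$. By Frobenius reciprocity, the induced form is not positive on the adjoint type of $L_i$.

However, if $\theta_i$ is the highest root of $L_i$, then $\mu+\theta_i$ is dominant, because $(\theta_i,\alpha_j)\ge-1$ for all $j$. This contradicts (F4). So $\lambda_i=\rho(\Phi_i)$, as required.

If every factor is of this kind, then $(*)$ shows that $\pi$ comes from an ordinary pair.

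### Step 2. The remaining factor

Otherwise exactly one factor $L_0$ is not of this kind, and it contains the nodes $2,3,4,5$. Put $N=L$, with one exception: if $L_0$ has nodes $\{2,\dots,6\}$ or $\{1,\dots,6\}$ and $k_7=1$, adjoin node 7. Then $(*)$ applies to $N$. Let $N_0$ be the simple factor of $N$ containing $L_0$, and denote projection to $N_0$ by a subscript 0.

**Claim.** *Either $\Lambda_0$ is conjugate to $\rho_0$, or $N_0$ has type $D_6$ or $E_7$ and $\Lambda_0$ is conjugate to $(\rho+\varpi_7)_0$.*

We apply Lemma 2 to $J_{N_0}(\lambda_0,-s\lambda_0)$. Call a type $\sigma$ *safe* if, whenever a node $j$ outside $N_0$ is joined to a node $i$ of $N_0$, the coefficient of $\alpha_i$ in $\sigma-\mu_0$ is at most $k_j$. Note that $k_j\ge1$. By (F4), the form is positive on safe types.

**Type $D_n$.** Use standard coordinates, taking node 2 as the vector node when $n=4$. Then $\mu_0=0$, except that $\mu_0=e_1$ when node 7 was adjoined. The coordinates of $\Lambda_0$ are integers.

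Let $\gamma=\pm e_i$ be the shift that lowers the absolute value $c\ge1$ of a coordinate of $\lambda_0$. The types required by Lemma 2 are safe:

- If $\mu_0=0$, they are $0$, $e_1+e_2$ and $2e_1$. Their coefficients are at most 1 at the spin nodes and at most 2 at the vector node. Outside nodes meet only spin nodes, unless $N_0$ has nodes $\{2,\dots,6\}$. In that case node 7 meets the vector node, and $k_7\ge2$.
- If $\mu_0=e_1$, the first coordinate of $\lambda_0$ is $\frac12$, so $i\ne1$. The differences $\sigma-\mu_0$ are $0$, $e_1+e_2$ and $e_2+e_3$, and node 1 meets a spin node.

If $\gamma$ is permitted, Lemma 2 gives $2c-1\le1$, strictly when $\mu_0=0$. If $\gamma$ is not permitted, then $\lambda_0-\gamma$ is singular, so $c-1$ is the absolute value of another coordinate. When $\mu_0=e_1$, the coordinate 0 occurs in any case, since $\nu$ is conjugate to $-\nu$ in $D_5$. So $c-1$ always occurs, and the absolute coordinates of $\Lambda_0$ are
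$$1,3,\dots,2a-1\qquad\text{and}\qquad0,2,\dots,2b-2 .$$

On $L_0$, the vector $\nu$ lies in the root lattice, so it has an even number of odd coordinates. It has at least two coordinates of each parity, since $\Phi_0$ is not a Levi subsystem. Hence $(a,b)$ is $(2,2)$, $(2,3)$, $(2,4)$ or $(4,2)$ if $\mu_0=0$, and is $(3,3)$ otherwise. All but $(4,2)$ satisfy the Claim.

In the case $(4,2)$, on the roots with $\alpha_1$-coefficient 1, $\Lambda$ takes the values
$$k_1+\tfrac12(\pm7\pm5\pm3\pm2\pm1).$$
These include $k_1-1$ and $k_1-2$, so regularity gives $k_1\ge3$. All types in the square of a half-spin module are therefore safe. A half-spin shift changes the absolute coordinates of $\lambda_0$ from $(\frac72,\frac52,\frac32,\frac12,1,0)$ to the regular $(3,2,1,0,\frac32,\frac12)$. Lemma 2 then gives $22-\frac{33}2<\frac32$, which is false.

**Type $E_6$.** Here $\mu_0=0$ and $k_7\ge2$, so all types in the square of the adjoint module are safe. By Lemma 2, every permitted root $\gamma$ has $(\lambda_0,\gamma)<2$.

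Write the roots of $\Phi_0=A_5A_1$ as $e_i-e_j$ and $\pm\delta$. The other roots of $E_6$ are $(\pm\frac12,\dots,\pm\frac12)\pm\frac\delta2$, with three plus signs in the bracket. Since the longest element $s$ negates $\lambda_0$,
$$\lambda_0=(x,y,z,-z,-y,-x)+\tfrac n2\delta ,$$
where $x-y$, $y-z$, $2z$ and $n$ are positive integers.

If $x-y\ge2$, $y-z\ge2$, $2z\ge3$ or $n\ge3$, then respectively $e_1-e_6$, $e_2-e_5$, $e_3-e_4$ or $\delta$ is a permitted root with $(\lambda_0,\gamma)\ge3$. So none of these holds. Since $x+y+z+\frac n2\notin\mathbb Z$, we are left with
$$(x,y,z;n)=(\tfrac52,\tfrac32,\tfrac12;2)\quad\text{or}\quad(3,2,1;1).$$
The second vector minus the first is a root $\gamma$. It is permitted for the second vector and pairs with it to $\frac{11}2$, which excludes that case. For the first, $|\Lambda_0|^2=78=|\rho_0|^2$. As $\Lambda_0$ is regular integral, it is conjugate to $\rho_0$.

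**Type $E_7$.** All types are safe. The system $\Delta_\lambda$ is not a Levi subsystem, since $\Phi_0$ is not. So it is $A_1D_6$ or $A_7$. Let $\rho'$ be its half sum of positive roots, and write $\lambda=\rho'+\varphi$, with $\varphi$ dominant integral for $\Delta_\lambda$. Let $\omega$ be the fundamental weight of $A_1$, or the first fundamental weight of $A_7$.

Then $|\rho'+\omega|^2$ is $57$ or $\frac{399}8$, and $|\omega|^2$ is $\frac12$ or $\frac78$. Squared lengths in $P$ lie in $2\mathbb Z\cup(\frac32+2\mathbb Z)$, so neither $\rho'+\omega$ nor $\omega$ lies in $P$. Also $\lambda\notin P$, and $P$ has index 2 in the weight lattice of $\Delta_\lambda$. Hence $\gamma=\varphi-\omega$ lies in $P$ and is permitted.

By $(*)$, we have $\mu-\gamma=\omega+s\varphi$, and $-s\varphi$ is dominant for $\Delta_\lambda$. So $\gamma$ and $\mu-\gamma$ both have squared length at most $|\varphi|^2+|\omega|^2$. Lemma 2 and Cauchy–Schwarz give
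$$|\rho'+\varphi|^2-|\rho'+\omega|^2\le|\varphi|^2+|\omega|^2,$$
that is,
$$(\rho',\varphi)\le(\rho',\omega)+|\omega|^2 .$$

The right side is $1$ or $\frac{35}8$. For $A_1D_6$ this leaves $\varphi\in\{0,\omega,2\omega\}$. For $A_7$ it leaves $0$, $\omega$ and the dual weight $\omega^*$. The condition $\varphi-\omega\in P$ excludes $0$ and $2\omega$.

Thus $|\Lambda|^2$ is $228$ or $\frac{399}2=|\rho|^2$, and $C(\tau)$ is $\frac{57}2$ or $0$. The smallest nonzero value of $C$ is $\frac{57}2$, attained only at $\varpi_7$. This proves the Claim.

### Step 3. Reading off $S$

Conjugate back so that $\Lambda$ is dominant. Take the simple roots of $N_0$ for the positive system defined by $\Lambda$. Those with value 1 on $\Lambda$ are simple roots of $G$. By the Claim, they form a connected set $\Gamma\supset\{2,3,4,5\}$.

If $N_0$ has a further simple root, it is $\alpha_7$. This is clear in type $E_7$. In type $D_6$, that root is a node or an edge in $R(\Lambda)$. It is disjoint from $\Gamma$, because an edge pairs to $+1$ with each of its ends. It is joined to the vector node of the $D_5$ diagram $\Gamma$, and only $\alpha_7$ qualifies. Likewise, a simple integral root in another factor of $N$ lies in $R(\Lambda)$ by Step 1 and is orthogonal to $\Gamma$, so it is $\alpha_7$.

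Now $\beta$ and the edges of $\Gamma$ belong to $\Pi_\lambda$ and span the same space as $\Gamma$. So they form, possibly with $\alpha_7$, the simple system $S$ of $\Delta_\lambda\cap\Delta_N$. By $(*)$, $s=w_S$, and $(\Lambda,S)$ is exceptional. ∎

## 5. The listed modules are unitary

Let $(\Lambda,S)$ be admissible. By (F3), its module is induced from the module with the same parameter on the Levi subgroup with roots $\Delta\cap\mathbb RS$. The centre of that subgroup acts unitarily, since $\lambda-w_S\lambda\in\mathbb RS$.

If $S$ is ordinary, then by (2) the inducing module is a unitary character, and we are done.

If $S$ is exceptional, the Levi subgroup is standard. It has one simple factor $G_0$ containing $\Gamma$, and possibly a factor $SL_2$ that acts trivially. For the rest of this section we work in $G_0$. Thus $S=\Pi_\lambda$, and we must show that $\pi=J(\lambda,-w_S\lambda)$ is unitary. The root $\beta$ is orthogonal to $\alpha_7$ and to every edge except $67$. This gives two cases.

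### 5.1. The case $7\notin\Gamma$

Put $S'=S\setminus\{\beta\}$ and $\lambda_t=\rho_{S'}+t\beta$. Then $\lambda=\lambda_1$, and $\pi=J(\lambda,\lambda)$ is spherical.

Grade the roots by their level $(\alpha,\beta)$. Let $\mathcal P$ be the parabolic subgroup of nonnegative levels. By (2), its Levi factor has roots $\Delta_{S'}$. Let $I(t)$ be the spherical module induced from a character of $\mathcal P$ with parameter $(\lambda_t,\lambda_t)$. Let $M_t$ be the scalar generalized Verma module with $\rho$-shifted highest weight $\lambda_t$.

*The module $M_t$ is simple for $|t|<1$.* Roots of level 1 pair with $\lambda_t$ in $t+\frac12+\mathbb Z$, and $(\lambda_t,\beta)=2t$. If $t\ne\pm\frac12$, none of these numbers is a positive integer, which implies simplicity [H, §9.12].

Let $t=\pm\frac12$. A nonzero proper submodule contains a highest vector, of shifted weight $\lambda_{t'}+\psi$. Here $t'<t$, and $\psi$ is dominant integral for the derived Levi factor. The Casimir operator gives $C(\psi)+2t'^2=\frac12$, with $C$ computed in that factor. Hence $\psi=0$, $t'=-\frac12$ and $t=\frac12$.

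The vector is therefore an invariant of the derived Levi factor at level $-2$. The level $-1$ part of the Lie algebra is an irreducible symplectic module, so its symmetric square has no invariants. The vector must then be a multiple of $X_{-\beta}v$, where $v$ generates $M_t$. But root vectors of level 1 do not kill $X_{-\beta}v$. This contradiction proves simplicity.

*The module $I(t)$ is irreducible for $|t|<1$.* We use three standard facts.

- When $M_{\pm t}$ are simple, $I(t)$ is the bimodule of $K$-finite endomorphisms of one of them, say $M$ [CD].
- This bimodule is the algebra of twisted differential operators on $G_0/\mathcal P$, which acts faithfully on $M$ and has the same $K$-types. Its associated graded algebra is $\mathbb C[T^*(G_0/\mathcal P)]$ [BB].
- The Gelfand–Kirillov dimension of a finitely generated Harish-Chandra bimodule depends only on its left annihilator [J].

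A nonzero sub-bimodule $Y$ satisfies $YM=M$, so its left annihilator is $\operatorname{Ann}M$. Thus every nonzero submodule of $I(t)$ has full Gelfand–Kirillov dimension. By duality with $I(-t)$, so does every nonzero quotient. If $I(t)$ were reducible, its associated cycle would therefore have multiplicity at least 2.

That multiplicity is the degree of the moment map of $T^*(G_0/\mathcal P)$. Now $2\beta^\vee$ is the neutral element of a principal $\mathfrak{sl}_2$ in a subalgebra of type $A_2$. So $\mathcal P$ is the Jacobson–Morozov parabolic of an even nilpotent element, and its moment map is birational. This proves irreducibility.

The reflection in $\beta$ normalizes the Levi factor and sends $t$ to $-t$, and $I(0)$ is unitary. So the $I(t)$ with $0\le t<1$ form a complementary series [K, Ch. XVI]. Their spherical functions are positive definite, and so is the limit at $t=1$. Hence $\pi$ is unitary.

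### 5.2. The case $7\in\Gamma$

Now $G_0$ has type $D_6$ or $E_7$, and $\lambda=\rho/2$. The system $S$ has type $A_3A_3$ or $A_7$, with $\beta$ at an end. The module $F$ is the standard module of a simple factor, of dimension $n=4$ or $8$. So $|\mu|^2=2-4/n$, and the lowest $K$-type is $e_1$ or $\varpi_7$. We verify the three hypotheses of Lemma 3.

*Infinitesimal characters.* By (F2) and (F3),
$$\pi\otimes V=\pm\sum_\delta\sum_{w\in W_\lambda}\det(w)\,X(w(\lambda+\delta),-\lambda).$$
The inner sum vanishes if $\lambda+\delta$ is singular. So every $\lambda'$ that occurs has $2\lambda'$ regular integral, and $|\lambda'|\ge|\rho/2|$.

*Multiplicity-freeness.* The algebra $\mathfrak h_S$ is the fixed algebra of an involution. Its dimension, 30 or 63, is the number of positive roots. So this is a Chevalley involution: it inverts a maximal torus $T$, and $\operatorname{Lie}G_0=\mathfrak h_S\oplus\mathfrak b$ for a Borel subalgebra $\mathfrak b\supset\operatorname{Lie}T$.

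The 2-torsion subgroup $T_2$ of $T$ lies in the fixed group, which is connected. No root is trivial on $T_2$, so $T_2$ has no invariants in $\mathfrak h_S$. Since $\operatorname{End}F$ is the sum of the scalars and an ideal of $\mathfrak h_S$, the module $F$ is irreducible under a cover of $T_2$. By Schur's lemma, each character of $T_2$ occurs at most once in $F\otimes F$.

An $\mathfrak h_S$-map $V_\sigma\to F\otimes F$ is determined by the image of the $\mathfrak b$-highest vector, which is a $T_2$-eigenvector. By (1), $\pi$ is multiplicity-free.

*Fundamental $K$-types.* Apart from the lowest $K$-type, the fundamental weights in $\mu+Q$ are $e_1+e_2+e_3$ for $D_6$, and $\varpi_2,\varpi_5$ for $E_7$.

Let $p_{\sigma'}$ be the projection onto $\pi(\sigma')$. Let $q(\sigma,\sigma')$ be the scalar by which $-\sum Z_ap_{\sigma'}Z_a$ acts on $\pi(\sigma)$. For $v\in\pi(\sigma)$,
$$q(\sigma,\sigma')\langle v,v\rangle=\sum_a\langle p_{\sigma'}Z_av,p_{\sigma'}Z_av\rangle .$$
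So positivity passes from $\sigma$ to $\sigma'$ whenever $q(\sigma,\sigma')>0$. Taking traces gives
$$q(\sigma,\sigma')\dim V_\sigma=q(\sigma',\sigma)\dim V_{\sigma'}.$$
With $h$ the Coxeter number, we also have
$$\sum_{\sigma'}q(\sigma,\sigma')=C(\sigma)+3|\rho|^2,\qquad
\sum_{\sigma'}q(\sigma,\sigma')\bigl(C(\sigma')-C(\sigma)-2h\bigr)=2h\,C(\sigma).\tag{4}$$
The first identity is (3). For the second, put $\Omega=\sum K_a^2$. The Casimir operator acts on the adjoint module by $2h$, so the commutation relations give
$$\sum_a[Z_a,[Z_a,\Omega]]=4h\Bigl(\Omega-\sum_aZ_a^2\Bigr).$$
Evaluating this on $\pi(\sigma)$ gives the second identity.

Twisting by the Cartan involution replaces $\nu$ by $-\nu$, so it preserves $\pi$. It therefore acts on $\pi$, by a sign on each $K$-type, and anticommutes with the $Z_a$. So $q(\sigma,\sigma')=0$ when $\sigma$ and $\sigma'$ have the same sign. In particular $q(\sigma,\sigma)=0$.

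For $D_6$, we have $2h=20$ and $|\rho|^2=55$. From $e_1$, where $C=11$, the $Z_a$ reach only $e_1+e_2+e_3$ and $2e_1+e_2$, where $C=27$ and $33$. Call the two coefficients $x,y$. Then (4) reads
$$x+y=176,\qquad-4x+2y=220,$$
so $x=22>0$.

For $E_7$, we have $2h=36$ and $|\rho|^2=\frac{399}2$. The relevant types are:

| $\sigma$ | $\varpi_7$ | $\varpi_2$ | $\varpi_1+\varpi_7$ | $\varpi_5$ | $\varpi_1+\varpi_2$ |
|---|---|---|---|---|---|
| $\dim V_\sigma$ | 56 | 912 | 6480 | 27664 | 86184 |
| $2C(\sigma)$ | 57 | 105 | 133 | 165 | 185 |

The tensor product of the adjoint module with $V_{\varpi_7}$ is the sum of the first three. Its product with $V_{\varpi_2}$ is the sum of all five.

Put $x=q(\varpi_7,\varpi_2)$ and $y=q(\varpi_7,\varpi_1+\varpi_7)$. Then (4) reads
$$x+y=627,\qquad-12x+2y=1026 .$$
So $x=\frac{114}7$ and $y>0$. Hence the form is positive on $\varpi_2$, and $q(\varpi_2,\varpi_7)=\frac{56}{912}x=1$. Also $\varpi_2$ and $\varpi_1+\varpi_7$ have the same sign under the Cartan involution, so $q(\varpi_2,\varpi_1+\varpi_7)=0$.

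Put $x'=q(\varpi_2,\varpi_5)$ and $y'=q(\varpi_2,\varpi_1+\varpi_2)$. Then (4) reads
$$1+x'+y'=651,\qquad-60-6x'+4y'=1890 ,$$
so $x'=65>0$. Hence the form is positive on $\varpi_5$.

Lemma 3 now shows that $\pi$ is unitary in both types. ∎

## 6. Multiplicity one

Return to $G$, and let $\pi$ be the module of an admissible pair. We show that $m(\pi)=1$.

The character of $V_\rho$ is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. So $V_\rho$ restricts to $\mathfrak h_S$ as $U\otimes\Sigma$. Here $U$ is the self-dual irreducible module of highest weight $\rho_S$, and $\Sigma$ is the spin module of $\operatorname{Lie}G/\mathfrak h_S$. By (1),
$$m(\pi)=\dim\operatorname{Hom}_{\mathfrak h_S}(V_\tau\otimes\Sigma,\ F\otimes F\otimes U).$$
Both modules have top weight $\Lambda-\rho_S$, with multiplicity one. This contributes 1 to $m(\pi)$. If $S$ is ordinary, then $\dim F=1$, the right module is irreducible, and we are done.

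Let $S$ be exceptional, and suppose there is another common constituent, of highest weight $\xi-\rho_S$. Then $\Lambda-\xi$ is a sum of roots of $G_0$. The weights of $V_\tau\otimes\Sigma$ that differ from the top by such sums form the analogous module for $G_0$. So we may work in $G_0$, where $\tau$ is either $0$ or the minuscule weight $\varpi_7$.

The constituents of $\Sigma$ have highest weights $w\rho-\rho_S$ [P]. Hence
$$\xi=w\rho+\delta$$
for some Weyl group element $w$ and some weight $\delta$ of $V_\tau$.

If $\tau=0$, then $|\xi|=|\Lambda|$. This is impossible, since a constituent below the top has $|\xi|<|\Lambda|$.

If $\tau=\varpi_7$, then $F$ is the two-dimensional module of the $\mathfrak{sl}_2$ factor attached to $\beta$. So $\xi=\Lambda-\beta$, which is orthogonal to $\alpha_2,\alpha_3,\alpha_5$. Since $w\rho$ is regular, $\delta$ pairs to $\pm1$ with each of these three orthogonal roots. Reflecting in them, we obtain a weight $\delta'$ of $V_\tau$ that pairs to $+1$ with all three. Then $(\delta',\beta)=3+(\delta',\alpha_4)\ge2$, which is impossible in a minuscule representation.

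Thus $m(\pi)=1$. With (F5), §4 and §5, this proves Theorem B. ∎

## 7. Proof of Theorem A

The weight $\varpi_i$ is dominant for $S$, so $w_S$ fixes it exactly when it is orthogonal to $S$. Thus $I(w_S)$ is the complement of the support of $S$. The set $S$ determines the labels on its support, and the other labels are arbitrary. So each $S$ of full support gives one scattered representation, and every other $S$ gives one string.

**Ordinary sets.** Such a set is given by its support together with an arbitrary set of edges inside the support. The nodes of the support not covered by these edges are the simple roots in $S$. In particular, $2^6=64$ ordinary sets have full support.

To count them all, consider an arm of $n$ nodes attached to node 4. Let $u_n$ be the number of choices on this arm when node 4 is outside the support, and $v_n$ the number when it is inside. Then
$$u_0=v_0=1,\qquad u_{n+1}=u_n+v_n,\qquad v_{n+1}=u_n+2v_n .$$
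For $n=1,2,3$ the pairs $(u_n,v_n)$ are $(2,3)$, $(5,8)$ and $(13,21)$. The number of ordinary sets is
$$2\cdot5\cdot13+3\cdot8\cdot21=634 .$$

**Exceptional sets.** There are six choices of $\Gamma$. Four of them omit node 7 and so allow $\alpha_7$. This gives ten sets, two of which have full support.

Hence there are $64+2=\mathbf{66}$ scattered representations and $(634-64)+8=\mathbf{578}$ strings.

For a scattered representation every label is 1 or 2. So $\rho-\tau$ is dominant, and $\tau$ lies in the convex hull of $W\rho$. The spin-lowest $K$-type $\rho+w\tau$ therefore lies in the convex hull of $W\cdot2\rho$, and is u-small. Uniqueness and multiplicity one are part of Theorem B. ∎

**Dictionary with [DW].** The tables there identify each scattered representation by $(s\rho,\lambda)$, which is $(w_S\rho,\Lambda/2)$. For example, the edges $34,24,45,67$ leave only node 1 uncovered. They give $\lambda=[1,\frac12,\dots,\frac12]$ and $w_S\rho=[-2,6,7,-8,6,1,-3]$, which is their first entry. The empty edge set gives the trivial representation. The two exceptional sets give the 19th and 21st entries of their second $E_7$ table.

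## References

[B] D. Barbasch, *The unitary dual for complex classical Lie groups*, Invent. Math. 96 (1989).

[BB] W. Borho, J.-L. Brylinski, *Differential operators on homogeneous spaces I*, Invent. Math. 69 (1982).

[BDW] D. Barbasch, C.-P. Dong, K. D. Wong, *Dirac series for complex classical Lie groups: a multiplicity-one theorem*, arXiv:2010.01584.

[BG] J. Bernstein, S. Gelfand, *Tensor products of finite and infinite dimensional representations of semisimple Lie algebras*, Compositio Math. 41 (1980).

[BP] D. Barbasch, P. Pandžić, *Dirac cohomology and unipotent representations of complex groups*, Contemp. Math. 546 (2011); arXiv:1007.1289.

[BW] D. Barbasch, K. D. Wong, *Dirac series for complex $E_8$*, arXiv:2305.03254.

[CD] N. Conze-Berline, M. Duflo, *Sur les représentations induites des groupes semi-simples complexes*, Compositio Math. 34 (1977).

[DM1] D. Davis, L. Mason-Brown, *Hodge theory, intertwining functors, and the Orbit Method for real reductive groups*, arXiv:2503.14794.

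[DM2] D. Davis, L. Mason-Brown, *The FPP conjecture for real reductive groups*, arXiv:2411.01372.

[DW] C.-P. Dong, K. D. Wong, *Dirac series for complex $E_7$*, arXiv:2110.00694.

[H] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS, 2008.

[HP] J.-S. Huang, P. Pandžić, *Dirac cohomology, unitary representations and a proof of a conjecture of Vogan*, J. Amer. Math. Soc. 15 (2002).

[J] J. C. Jantzen, *Moduln mit einem höchsten Gewicht*, Springer, 1979; and *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[K] A. Knapp, *Representation Theory of Semisimple Groups*, Princeton, 1986.

[M] W. McGovern, *Rings of regular functions on nilpotent orbits II: model algebras and orbits*, Comm. Algebra 22 (1994).

[P] R. Parthasarathy, *Dirac operator and the discrete series*, Ann. of Math. 96 (1972).

[PRV] K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, *Representations of complex semi-simple Lie groups and Lie algebras*, Ann. of Math. 85 (1967).

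[SV] B. Speh, D. Vogan, *Reducibility of generalized principal series representations*, Acta Math. 145 (1980).

[V] D. Vogan, *Unitarizability of certain series of representations*, Ann. of Math. 120 (1984).

[Z] D. P. Zhelobenko, *Harmonic Analysis on Complex Semisimple Lie Groups*, Moscow, 1974.
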